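\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\supp}{\operatorname{supp}}

\title[Negligibility of commuting pairs]{Negligibility of commuting pairs in free soluble groups and wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a free metabelian group of finite rank at least two, with any finite generating set, the probability that uniformly random elements $x_0,\ldots,x_r$ of the ball of radius $n$ satisfy $[x_0,\ldots,x_r]=1$ tends to zero, and that it does not do so exponentially fast. The probability also tends to zero in every non-abelian free soluble group with its standard generators. For these groups this settles a conjecture of Antol\'in, Martino and Ventura and a question of Martino, Tointon, Valiunas and Ventura. We also prove an averaged form of the conjecture, for every finite generating set, in all wreath products $K\wr Q$ with $K$ abelian and in all groups $F/[R,R]$ with $R\neq1$. Here the groups $Q$ and $F/R$ are arbitrary infinite finitely generated groups. The proofs combine an entropy inequality for cyclic words with Pl\"unnecke's inequality.
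\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Antol\'in, Martino and Ventura \cite{amv} conjectured that in a finitely generated group that is not virtually abelian, the proportion of commuting pairs in the ball of radius $n$ tends to zero, whatever the finite generating set. More generally, for $r\geq1$ let
\[
\cN_r(G)=\{(x_0,\ldots,x_r)\in G^{r+1}\mid [x_0,\ldots,x_r]=1\},
\]
where commutators are left-normed. Martino, Tointon, Valiunas and Ventura \cite{mtvv} asked whether $\cN_r(G)$ is \emph{negligible} (has proportion tending to zero in balls) unless $G$ is virtually nilpotent of class at most $r$. The corresponding statements for random walks are theorems \cite{tointon,mtvv}. Balls are harder to handle, since in a group of exponential growth a subgroup of infinite index can fill a positive proportion of every ball.

Among groups of exponential growth, the conjecture is known for hyperbolic groups \cite{amv} and, with suitable generators, for graph products \cite{valgp}. For soluble groups, Cox \cite{cox} treated lamplighter groups over $\Z$ with certain generating sets. Valiunas \cite{val} treated ascending HNN-extensions of $\Z^m$, and de las Heras, Klopsch and Zozaya \cite{hkz} treated wreath products $H\wr\Z$, in both cases with arbitrary generating sets. Each of these three papers shows that the kernel of a homomorphism onto $\Z$ is negligible. A word in such a kernel traces a closed path in $\Z$, so it has to return through the levels it has already visited. In \cite{val} this is used to obtain exponential decay.

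Here we replace $\Z$ by other quotients, in which closed paths need not retrace their steps. The basic example is the free metabelian group. Its geodesics are complicated: computing word length is NP-hard even for the standard generators \cite{mruv}. It turns out that negligibility survives, while exponential decay does not.

\begin{thm}[see Theorem \ref{t:A} and Proposition \ref{p:growth}] \label{t:A-met}
Let $G$ be a free metabelian group of finite rank at least two, with any finite generating set. Then $[G,G]$ is negligible in $G$, but not exponentially negligible.
\end{thm}

This leads to a positive answer to the question of \cite{mtvv} for these groups.

\begin{thm}[see Theorem \ref{t:dn}] \label{t:dn-spec}
Let $G$ be either a free metabelian group with any finite generating set, or a free soluble group of derived length at least two with its standard generators. Suppose the rank is finite and at least two. Then $\cN_r(G)$ is negligible in $G^{r+1}$ for every $r\geq1$.
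\end{thm}

If we average over the radius (see Definition \ref{d:negl}), then no restriction on the quotient or on the generators is needed.

\begin{thm}[see Theorem \ref{t:dn}] \label{t:av-spec}
Let $Q$ be any infinite finitely generated group. Let $G$ be either $K\wr Q$, with $K\neq1$ finitely generated abelian, or $F/[R,R]$, with $F$ free of finite rank, $R\neq1$ and $F/R\cong Q$. Then the set of commuting pairs is negligible on average with respect to any finite generating set of $G$. In particular, its proportion in the ball of radius $n$ has lower limit zero.
\end{thm}

We do not prove that the limit exists in the generality of Theorem \ref{t:av-spec}. Our method also does not cover polycyclic groups or arbitrary metabelian groups.

The general results are stated in Section \ref{s:mres}. Section \ref{s:growth} contains basic counting estimates and the failure of exponential decay. In Section \ref{s:radii} we compare balls of different radii. Theorem \ref{t:A} is proved in Section \ref{s:A} and Theorem \ref{t:dn} in Section \ref{s:dn}.

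\section{Main definitions and results} \label{s:mres}

We treat wreath products and free soluble groups together. For an abelian group $K$, write $K[Q]$ for the group of finitely supported functions $Q\to K$, on which $Q$ acts by left translation.

\begin{defn}
Let $G$ be a finitely generated group with an abelian normal subgroup $A$ such that $Q=G/A$ is infinite, and write $\bar g$ for the image of $g\in G$ in $Q$. We call $G$ a \emph{lamplighter extension} of $Q$, with \emph{base subgroup} $A$, if there are an abelian group $K$ and a map $\varphi\colon G\to K[Q]$, not identically zero on $A$, such that
\[
\varphi(gh)=\varphi(g)+\bar g\,\varphi(h)\qquad\text{for all }g,h\in G.
\]
\end{defn}

The two families in Theorem \ref{t:av-spec} are of this form, and the notations $K\wr Q$ and $F/[R,R]$ will always refer to them.

For $G=K\wr Q=K[Q]\rtimes Q$ we take $A=K[Q]$ and $\varphi(f,q)=f$. A \emph{standard} generating set of $\Z^m\wr Q$ consists of a basis of the copy of $\Z^m$ at $1\in Q$ together with any finite generating set of $Q$.

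For $G=F/[R,R]$, with $F$ of rank $m$, we take $A=R/[R,R]$ and $K=\Z^m$. We identify $K[Q]$ with the group of $1$-chains of the Cayley graph of $Q$ with respect to a basis of $F$, and let $\varphi(g)$ be the chain traced from $1$ by a word representing $g$. Thus $\partial\varphi(g)=\bar g-1$. The image of the basis is the \emph{standard} generating set of $G$.

In both families, $g$ is determined by the pair $(\varphi(g),\bar g)$. For $F/[R,R]$ this is the Magnus embedding \cite{magnus}; see \cite[Section 2]{mruv} for its description in terms of chains.

Let $Y$ be a finite generating set of $G$, which we may assume is symmetric. Write $|g|$ for word length, $B(n)=\{g\in G\mid |g|\leq n\}$ for the ball, and $\mu=\lim|B(n)|^{1/n}$ for the growth rate. By submultiplicativity, $\mu^n\leq|B(n)|=\mu^ne^{o(n)}$.

\begin{defn} \label{d:negl}
For $\mathcal A\subseteq G^r$, let $\gamma_n(\mathcal A)=|\mathcal A\cap B(n)^r|/|B(n)|^r$. With respect to $Y$, we say that $\mathcal A$ is
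\begin{enumerate}[(i)]
\item \emph{exponentially negligible} if $\limsup\gamma_n(\mathcal A)^{1/n}<1$;
\item \emph{negligible} if $\gamma_n(\mathcal A)\to0$;
\item \emph{negligible on average} if
\[
\frac{\sum_n\gamma_n(\mathcal A)\,|B(n)|\,z^n}{\sum_n|B(n)|\,z^n}\to0\qquad\text{as }z\uparrow\mu^{-1}.
\]
\end{enumerate}
\end{defn}

The denominator in (iii) tends to infinity, so each property implies the next, and (iii) implies $\liminf\gamma_n(\mathcal A)=0$. Our first result shows that (i) cannot be expected in general.

\begin{prop} \label{p:growth}
\begin{enumerate}[(i)]
\item Every lamplighter extension has exponential growth.
\item If $G$ is $K\wr Q$ or $F/[R,R]$ with $Q\cong\Z^d$ and $d\geq2$, then $\gamma_n(A)^{1/n}\to1$ for every finite generating set.
\end{enumerate}
\end{prop}

Our main result is that $A$ is nevertheless small.

\begin{thm} \label{t:A}
Let $G$ be a lamplighter extension of $Q$ with base subgroup $A$, and let $Y$ be a finite generating set of $G$. Then $A$ is negligible on average. Moreover, $A$ is negligible in each of the following cases:
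\begin{enumerate}[(a)]
\item $G=F/[R,R]$, the group $Q$ has subexponential growth, and $Y$ is arbitrary;
\item $G=F/[R,R]$ or $G=\Z^m\wr Q$, the group $Q$ is arbitrary, and $Y$ is standard.
\end{enumerate}
\end{thm}

Here subexponential growth means that the growth rate of $Q$ is $1$. The application to commutators is as follows.

\begin{thm} \label{t:dn}
Let $G$ be $K\wr Q$ or $F/[R,R]$, with any finite generating set. Suppose that $r=1$, or that $r\geq 1$ and $Q$ is torsion-free. Then there is a constant $C$ such that, for all $n\geq1$,
\[
\gamma_n(A)^{r+1}\leq\gamma_n(\cN_r(G))\leq(r+1)\left(\gamma_n(A)+\frac Cn\right).
\]
Hence $\cN_r(G)$ is negligible on average, and it is negligible in cases (a) and (b) of Theorem \ref{t:A}.
\end{thm}

Free soluble groups are torsion-free, so Theorems \ref{t:A-met} and \ref{t:dn-spec} follow by taking $R$ to be a term of the derived series of $F$.

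\begin{rmk}
Theorem \ref{t:A} says that a typical geodesic of $G$ does not close up in $Q$. It is an analogue of the theorem of Duminil-Copin, Glazman, Hammond and Manolescu \cite{dghm} that self-avoiding walk in $\Z^d$ is unlikely to close. As in their work, we use the invariance of closed paths under cyclic shifts, and we change the length of a path by local modifications, an idea due to Kesten \cite{kesten}. However, for an arbitrary generating set we have no reflection symmetries, and we do not know which words are geodesic.

We proceed in two steps. In Proposition \ref{p:cut} we show that deleting a random arc of length $k$ from a closed path reduces the number of elements, on average, by a factor of at most $C\mu^k$. The argument is modelled on Han's inequality \cite{han} and on the related sumset inequality of \cite{gmr}. In Proposition \ref{p:radii} we show that the length saved can be used to regain a factor of $\mu^k/C$ without moving the endpoint in $Q$. It is essential that $C$ does not depend on $k$. Several auxiliary estimates insert elements of $A$ along a geodesic, as in \cite[Section 4]{val}.
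\end{rmk}

\section{Growth of the base subgroup} \label{s:growth}

For the rest of the paper, $G$ is a lamplighter extension and $Y$ is a finite symmetric generating set. Let $\Gamma$ be the graph with vertex set $Q$ and a directed edge $(q,y)$ from $q$ to $q\bar y$ for each $q\in Q$ and $y\in Y$. Write $d$ for its metric, $|q|=d(1,q)$, and $D(x,\rho)$ for the ball of radius $\rho$ about $x$. Let $D(\rho)=D(1,\rho)$.

A word over $Y$ traces a path in $\Gamma$ starting at $1$. Put $\varphi(q,y)=q\varphi(y)$, and extend $\varphi$ additively to finite multisets of edges. If a word for $g$ has edge multiset $\Phi$, then $\varphi(g)=\varphi(\Phi)$.

We write $x\cdot a$ for the conjugation action of $Q$ on $A$, so that $\varphi(x\cdot a)=x\varphi(a)$. If a word for $g$ visits $x$, then \emph{inserting} $a\in A$ at $x$ gives a word for $(x\cdot a)g$ which is longer by $|a|$.

Fix $a_0\in A$ with $\varphi(a_0)\neq0$, and an integer $c\geq1$ such that $D(c)$ contains the supports of $\varphi(a_0)$ and of all $\varphi(y)$, $y\in Y$. Then $\supp\varphi(g)$ lies within distance $c$ of any path representing $g$, and has at most $|D(c)||g|$ points. The stabiliser of a non-zero $f\in K[Q]$ acts freely on $\supp f$, so it has order at most $|\supp f|$.

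\begin{proof}[Proof of Proposition \ref{p:growth}]
(i) Take a geodesic of length $n$ in $\Gamma$. Inserting $a_0$, or not, at every $(2c+1)$-th vertex gives exponentially many distinct elements of length $O(n)$.

(ii) We adapt classical arguments for self-avoiding walks \cite{ham,hw}. Call the first coordinate on $\Z^d$ the \emph{height}. A \emph{bridge} is a word whose path attains its least height at its start and its greatest height at its end.

Every word of length $n$ is a product of $O(\sqrt n)$ bridges and inverses of bridges. Indeed, cut it at a lowest point. Going forwards from there, cut at the last highest point, then at the last lowest point of what remains, and so on; do the same going backwards. In each direction the height differences of the pieces are non-negative integers with sum $O(n)$, and they strictly decrease from the second piece onwards.

Let $b(\ell,q)$ be the number of elements with image $q$ that are represented by bridges of length $\ell$. Fix $u\in G$ such that the height of $\bar u$ exceeds twice the greatest height in $D(c)$, and let $1<\mu_0<\mu$. If $b(\ell,q)\leq\mu_0^{\ell+|u|}$ for all $\ell$ and $q$, then $|B(n)|\leq\mu_0^ne^{O(\sqrt n\log n)}$, which is false. So we may fix $\ell$ and $q$ with $b(\ell,q)>\mu_0^{\ell+|u|}$.

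Consider the products $U=g_1ug_2u\cdots g_su$, where the $g_i$ range over the elements counted by $b(\ell,q)$. They all have the same image in $Q$. They are pairwise distinct, as the contributions of the $g_i$ to $\varphi(U)$ are supported in disjoint ranges of heights. The supports of the $\varphi(U)$ lie in a neighbourhood $\mathcal S$, of bounded width, of a line in $\R^d$, and $\mathcal S$ does not depend on $s$. As $d\geq2$, there is $v\in G$ such that $\mathcal S$ is disjoint from its translate by $\bar v$. For two such products $U$ and $U'$, the element $UvU'^{-1}v^{-1}$ lies in $A$, and its image under $\varphi$ is $\varphi(U)-\bar v\varphi(U')$ plus a term independent of $U$ and $U'$. Hence
\[
\bigl|A\cap B\bigl(2s(\ell+|u|)+2|v|\bigr)\bigr|\geq\mu_0^{2s(\ell+|u|)}
\]
for all $s$. The result follows by letting $s\to\infty$ and then $\mu_0\to\mu$.
\end{proof}

The next lemma allows us to disregard paths that visit few vertices.

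\begin{lem} \label{l:few}
There is $\theta\in(0,1)$ such that, for all large $n$, at most $\mu^{n/2}$ elements of $G$ are represented by words of length at most $n$ that visit at most $\theta n$ vertices.
\end{lem}

\begin{proof}
Choose a section $q\mapsto\tilde q$ of $G\to Q$ with $\tilde1=1$. A word $y_1\cdots y_\ell$ with path $q_0,\ldots,q_\ell$ represents $\bigl(\prod_i\tilde q_{i-1}y_i\tilde q_i^{-1}\bigr)\tilde q_\ell$. The factors in the product lie in $A$ and so commute. The element is therefore determined by the multiset of edges traversed.

The set of visited vertices is the range of a walk from $1$ of length at most $2\theta n$, so there are at most $(|Y|+1)^{2\theta n}$ choices for it. There are then at most $\binom{n+\lfloor|Y|\theta n\rfloor}{n}$ choices for the multiplicities of the edges. As $\mu>1$, the product is at most $\mu^{n/2}$ if $\theta$ is small enough.
\end{proof}

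We fix this value of $\theta$ from now on.

\section{Comparison of balls of different radii} \label{s:radii}

For $T\subseteq Q$, define
\[
\beta_T(n)=\mu^{-n}\,|\{g\in B(n)\mid\bar g\in T\}|,
\]
and write $\beta=\beta_Q$. Note that $\beta(n)\geq1$ and $\gamma_n(A)=\beta_{\{1\}}(n)/\beta(n)$. In this section we assume that we are in case (a) or (b) of Theorem \ref{t:A}, and we prove the following.

\begin{prop} \label{p:radii}
There is a constant $C_0$ with the following property. For every $\eta>0$ there is a sequence $\varepsilon_n\to0$ such that
\[
\beta_T(n-k)\leq C_0e^{\eta k}\bigl(\beta_T(n)+\varepsilon_n\bigr)\qquad\text{for all }T\subseteq Q\text{ and }0\leq k\leq n.
\]
\end{prop}

We say that a property holds for \emph{almost all} $g\in B(n)$ if, for some $\varepsilon>0$ and all large $n$, it fails for at most $\mu^{(1-\varepsilon)n}$ of them. We have $K=\Z^m$, and we write $\|\cdot\|$ for the $\ell^1$-norm on $K$ and on $K[Q]$.

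We take $a_0$ to be a basis element of $\Z^m$ if $G=\Z^m\wr Q$. If $G=F/[R,R]$, we take it to be the image of a shortest non-trivial word in $R$; this word traces a simple cycle. In either case $\varphi(a_0)$ is non-zero modulo $2$. Let $\mathcal O(g)\subseteq Q$ denote the support of $\varphi(g)$ modulo $2$.

\begin{lem} \label{l:odd}
There is $\theta'>0$ such that $|\mathcal O(g)|\geq\theta'n$ for almost all $g\in B(n)$.
\end{lem}

\begin{proof}
Let $\theta_1=\theta/|D(2c)|$, let $\theta'<\theta_1/4$, and put $v=\lceil\theta'n\rceil$. By Lemma \ref{l:few}, it is enough to count the $g\in B(n)$ with $|\mathcal O(g)|<v$ that have a geodesic visiting more than $\theta n$ vertices. Among these vertices, at least $\theta_1n$ are pairwise more than $2c$ apart. After discarding those within distance $c$ of $\mathcal O(g)$, at least $\theta_1n/2$ remain.

For each set $Z$ of $v$ remaining vertices, insert $a_0$ at all points of $Z$ to obtain $g_Z\in B(n+v|a_0|)$. Then $|\mathcal O(g_Z)|\leq v(1+|D(c)|)$, and $Z$ lies within distance $c$ of $\mathcal O(g_Z)$. So $g_Z$ leaves at most $e^{O(v)}$ possibilities for $Z$, and $g_Z$ and $Z$ determine $g$. The number of such $g$ is therefore at most
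\[
|B(n+v|a_0|)|\,e^{O(v)}\binom{\lceil\theta_1n/2\rceil}{v}^{-1}\leq|B(n)|\,(Cv/n)^v,
\]
where $C$ does not depend on $\theta'$. It remains to take $\theta'<1/(2C)$.
\end{proof}

Next we choose a word $w$ representing an element of $A$, whose powers will be inserted into geodesics. Write $\lambda$ for its length. In case (b), let $w$ be the word for $a_0$ described above.

In case (a), let $\chi\colon K[Q]\to\Z$ be a coordinate function that does not vanish on $\varphi(A)$. Call a finite multiset $\Psi$ of edges of $\Gamma$ \emph{balanced} if $\partial\Psi=0$, and let $\alpha>0$ be the supremum of $\chi\varphi(\Psi)/|\Psi|$ over non-empty balanced $\Psi$. A balanced multiset is a sum of simple directed cycles. Only finitely many edges $e$ have $\chi\varphi(e)\neq0$, so $\chi\varphi$ is bounded on simple cycles, and only finitely many of them have ratio greater than $\alpha/2$. Hence the supremum is attained by a simple cycle $w$. After translating $\chi$, we may assume that $w$ starts at $1$. It follows that, for all $x\in Q$ and $N\in\N$,
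\begin{equation} \label{e:extremal}
\Psi\text{ balanced and }\varphi(\Psi)=Nx\varphi(w)\quad\Longrightarrow\quad|\Psi|\geq N\lambda.
\end{equation}

We enlarge $c$ so that $\|\varphi(y)\|\leq c$ for all $y\in Y$, and so that $D(c)$ contains $\supp\varphi(w)$ and the path of $w$. In case (a), expressing the standard generators as words over $Y$ shows that we may also assume the following:
\begin{equation} \label{e:lift}
\parbox{0.8\textwidth}{every $f\in K[Q]$ equals $\varphi(\Xi)$ for a multiset $\Xi$ of at most $c\|f\|$ edges, all lying within distance $c$ of $\supp f$.}
\end{equation}

A \emph{weight} is a function $\omega\colon\Z_{\geq0}\to[0,1]$ with $\|\omega\|:=\sum_{q\in Q}\omega(|q|)<\infty$. Given a weight, put
\[
\|f\|_x=\sum_{q\in Q}\omega(d(x,q))\,\|f(q)\|.
\]
Given also $N,\Theta\in\N$, call $x\in Q$ a \emph{peak} of $g$ if $\|\varphi(g)-Nx\varphi(w)\|_x\leq\Theta$. A peak can be created at a cost of about $N\lambda$ letters. We show that peaks are as rare as this cost suggests.

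\begin{lem} \label{l:peaks}
For every $\eta\in(0,1)$ there is a weight with the following property. For every $\Theta$ and every sufficiently large $N$, almost all $g\in B(n)$ have at most $n\mu^{-(1-\eta)N\lambda}$ peaks.
\end{lem}

\begin{proof}
Let $\Phi$ be the edge multiset of a geodesic for $g\in B(n)$. A \emph{shortcut} of radius $\rho$ at $x$ is a modification of $\Phi$, deleting and adding edges inside $D(x,\rho)$, such that:
\begin{itemize}
\item $\partial\Phi$ is unchanged, and the endpoints of all deleted and added edges are connected to one another by edges of the new multiset lying in $D(x,\rho)$;
\item $|\Phi|$ decreases by at least $(1-\eta/2)N\lambda$;
\item $\varphi(\Phi)$ decreases by $N'x\varphi(w)$ for some $0\leq N'\leq N$, and its new value does not vanish identically on $D(x,c)$.
\end{itemize}
We claim that, for a suitable weight and all large $N$, there is $\rho_*=\rho_*(N)\geq c$ with $|D(2\rho_*)|=e^{o(N)}$ such that all but at most $n\mu^{-N\lambda}$ peaks of $g$ admit a shortcut of radius $\rho_*$.

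In case (b), let $\omega$ be the indicator function of $\{0,\ldots,c\}$, and let $\rho_*=c$. Each edge of the translated cycle $xw$ contributes $\pm1$ to its own coordinate of $\varphi$, and this coordinate is affected only by that edge and its reverse. So if $x$ is a peak, then $\Phi$ contains at least $N-\Theta$ copies of $xw$. Deleting $N-\Theta-1$ of them is a shortcut.

In case (a), put $\delta=\eta/6$, $\tau=\delta/(2c^2)$ and $\omega(\rho)=(1+\tau)^{-\rho/(2c)}$. This is a weight because $Q$ has subexponential growth. Let $x$ be a peak. For $i\geq0$, let $\rho_i=2c(i+1)$, and let $\Phi_i$ consist of the edges of $\Phi$ that start in $D(x,\rho_i)$. The functions $\varphi(\Phi_i)$ and $\varphi(g)$ agree on $D(x,\rho_i-c)$. In particular $c|\Phi_0|\geq N-\Theta/\omega(c)\geq N/2$ when $N$ is large. Let $i\geq1$ be minimal such that $|\Phi_i|\leq(1+\tau)|\Phi_{i-1}|$. Then
\begin{equation} \label{e:inner}
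|\Phi_i|\geq(1+\tau)^{i-1}N/(2c).
\end{equation}

Write $\varphi(\Phi_i)=Nx\varphi(w)+f$. Then $f$ is supported in $D(x,\rho_i+c)$. Estimating $f$ separately inside and outside $D(x,\rho_i-c)$ gives
\[
\|f\|\leq\Theta(1+\tau)^{i+1}+c\bigl(|\Phi_i|-|\Phi_{i-1}|\bigr)\leq\Theta(1+\tau)^{i+1}+c\tau|\Phi_i|.
\]
Let $\Xi$ be the multiset given by \eqref{e:lift}, together with a spanning tree of $D(x,\rho_{i+1})$ traversed in both directions. Then $\varphi(\Xi)=f$. As $|D(\rho_{i+1})|\leq\|\omega\|(1+\tau)^{i+2}$, it follows from \eqref{e:inner} that
\[
|\Xi|\leq\bigl(c^2\tau+O(1/N)\bigr)|\Phi_i|\leq\delta|\Phi_i|
\]
when $N$ is large, uniformly in $g$, $x$ and $i$.

Since $\partial\varphi(e)=\partial e$ for every edge $e$, and $\partial\varphi(w)=0$, we have $\partial\Xi=\partial\Phi_i$. Applying \eqref{e:extremal} to the union of $\Phi_i$ and the reverse of $\Xi$ gives $|\Phi_i|+|\Xi|\geq N\lambda$. Hence $|\Phi_i|-|\Xi|\geq(1-2\delta)N\lambda$. Now replace $\Phi_i$ by $\Xi$, and add one copy of $xw$ if the new value of $\varphi$ would otherwise vanish on $D(x,c)$. For large $N$ this is a shortcut of radius $\rho_{i+1}$.

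Let $i_0=\lceil2N\lambda\log\mu/\log(1+\tau)\rceil$ and $\rho_*=\rho_{i_0+1}$. Then $\rho_*=O(N)$, so $|D(2\rho_*)|=e^{o(N)}$. If $i>i_0$, then at least $(1+\tau)^{i_0}\geq\mu^{2N\lambda}$ edges of $\Phi$ start in $D(x,\rho_*)$. By double counting, this happens for at most $n|D(\rho_*)|\mu^{-2N\lambda}\leq n\mu^{-N\lambda}$ points $x$. This proves the claim.

Suppose now that $g$ has more than $n\mu^{-(1-\eta)N\lambda}$ peaks. For large $N$, at least half of them admit shortcuts. Among these we can choose $v=\lfloor\zeta n\rfloor$ that are pairwise more than $2\rho_*$ apart, where $\zeta=\mu^{-(1-\eta)N\lambda}/(2|D(2\rho_*)|)$. Perform all $v$ shortcuts. The resulting multiset is connected, contains the vertex $1$, and has boundary $\bar g-1$. By Euler's theorem it is traversed by a path from $1$ to $\bar g$. This path represents an element $g'$ of length at most $n-v(1-\eta/2)N\lambda$.

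To recover $g$ from $g'$, it suffices to specify $v$ points of $\supp\varphi(g')$ and, for each of them, a centre $x$ within distance $c$ and a number $N'$. Using $\binom av\leq(ea/v)^v$ and $v\geq\zeta n/2$, we find that the number of such $g$ is at most
\[
\mu^ne^{o(n)}\Bigl(\mu^{-(1-\eta/2)N\lambda}\cdot2e\zeta^{-1}|D(c)|^2(N+1)\Bigr)^v.
\]
The expression in brackets equals $\mu^{-\eta N\lambda/2}e^{o(N)}$, which is less than $1$ for large $N$.
\end{proof}

The loss of $\eta N\lambda$ in the exponent is too large for Proposition \ref{p:radii}. We remove it with Pl\"unnecke's inequality, in the following form \cite{pet}. If $E$ and $S$ are finite non-empty subsets of an abelian group and $|E+S|\leq\kappa|E|$, then there is a non-empty $E'\subseteq E$ such that $|E'+sS|\leq\kappa^s|E'|$ for all $s\geq1$. Here $sS$ is the $s$-fold sumset.

\begin{proof}[Proof of Proposition \ref{p:radii}]
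Fix an even integer $j\geq2$. We first show that there is $\varepsilon>0$ such that
\begin{equation} \label{e:step}
\beta_T(n+j\lambda+2c)\geq\tfrac12\mu^{-2c}\bigl(\beta_T(n)-\mu^{-\varepsilon n}\bigr)
\end{equation}
for all large $n$, uniformly in $T$.

Choose $\eta'\in(0,1)$ with $\mu^{-\eta'j\lambda}\geq3/4$, and let $\omega$ be the weight given by Lemma \ref{l:peaks} for $\eta'$. Choose $\Theta\geq2c\|\omega\|/\theta'$. For $g\in B(n)$ we have $\sum_x\|\varphi(g)\|_x\leq c\|\omega\|n$, so at most $\theta'n/2$ points $x$ satisfy $\|\varphi(g)\|_x>\Theta$. Let $N=sj$, where $s$ is so large that Lemma \ref{l:peaks} applies and $(\theta'/4)^{1/s}\geq2/3$.

For $g\in B(n)$ and $x\in\mathcal O(g)$, put $g_x=(x\cdot w^N)g$. As $x$ is within distance $c$ of a geodesic for $g$, we have $g_x\in B(n+N\lambda+2c)$. As $N$ is even, $\mathcal O(g_x)=\mathcal O(g)$, so any given element equals $g_x$ for only $O(n)$ pairs $(g,x)$. By Lemmas \ref{l:odd} and \ref{l:peaks}, almost all $g\in B(n)$ therefore have the following two properties: $|\mathcal O(g)|\geq\theta'n$, and every $g_x$ has at most $2n\mu^{-(1-\eta')N\lambda}$ peaks.

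Partition the elements with these properties according to the values of $\bar g$ and $\mathcal O(g)$. Let $E\subseteq K[Q]$ be the image of one part under $\varphi$, which is injective on that part, and let $\mathcal O$ be the common value of $\mathcal O(g)$. Put
\[
S=\{jx\varphi(w)\mid x\in\mathcal O\},\qquad\kappa=|E+S|/|E|,
\]
and let $E'\subseteq E$ be given by Pl\"unnecke's inequality. There are at least $|E'|\theta'n/2$ pairs $(g,x)$ with $g$ in our part, $\varphi(g)\in E'$, $x\in\mathcal O$ and $\|\varphi(g)\|_x\leq\Theta$. For each of them, $\varphi(g_x)\in E'+sS$ and $x$ is a peak of $g_x$. Since $g_x$ and $x$ determine $g$, we obtain
\[
\kappa^s|E'|\geq|E'+sS|\geq\frac{\theta'}4\,\mu^{(1-\eta')sj\lambda}\,|E'|.
\]
Thus $\kappa\geq\mu^{j\lambda}/2$. The set $E+S$ corresponds to the elements $(x\cdot w^j)g$, which lie in $B(n+j\lambda+2c)$. They have the same values of $\bar g$ and $\mathcal O(g)$ as our part, because $j$ is even. So different parts give disjoint sets, and summing over the parts with $\bar g\in T$ proves \eqref{e:step}.

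We also have $\beta_T(n+1)\geq\beta_T(n)/\mu$. Put $C_0=2\mu^{2\lambda+2c}$. It follows that for each $k\geq0$ there is $\varepsilon>0$ such that
\begin{equation} \label{e:fixedk}
\beta_T(n)\leq C_0\beta_T(n+k)+\mu^{-\varepsilon n}
\end{equation}
for all large $n$, uniformly in $T$. Given $\eta>0$, choose $k_0$ with $C_0^{1/k_0}\leq e^\eta$, and choose $\varepsilon$ that works for all $k\leq k_0$. If $k\leq n/2$, we apply \eqref{e:fixedk} at most $1+k/k_0$ times, with steps of size at most $k_0$, to get
\[
\beta_T(n-k)\leq C_0e^{\eta k}\bigl(\beta_T(n)+n\mu^{-\varepsilon n/2}\bigr)
\]
for large $n$. If $k>n/2$, then $e^{-\eta k}\beta_T(n-k)\leq e^{-\eta n/2+o(n)}$. This completes the proof.
\end{proof}

\section{Negligibility of the base subgroup} \label{s:A}

In this section we prove Theorem \ref{t:A}. The group $G$ is again an arbitrary lamplighter extension.

Let $\cC\subseteq A$ be a conjugacy class of $G$ on which $\varphi$ is non-zero. Write $\sigma(\cC)$ for the order of the stabiliser in $Q$ of an element of $\cC$, which is finite. Write $|\cC|$ for the least length of an element of $\cC$. A \emph{loop} of $\cC$ is a word of length $|\cC|$ representing an element of $\cC$. Loops are geodesic, and cyclic shifts of loops of $\cC$ are loops of $\cC$. Call $\cC$ \emph{good} if each of its loops visits more than $\theta|\cC|$ vertices, and put
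\[
p_n=\sum_{\substack{\cC\text{ good}\\|\cC|=n}}\frac1{\sigma(\cC)},\qquad\xi_n=np_n\mu^{-n}.
\]
We first reduce the theorem to an estimate for $\xi_n$.

\begin{lem} \label{l:root}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $n$,
\[
\beta_{\{1\}}(n)\leq\varepsilon\beta(n)+C_\varepsilon\sum_{k=0}^n\mu^{-k}\xi_{n-k}.
\]
\end{lem}

\begin{proof}
Fix a large integer $\rho$. By Lemma \ref{l:few}, for large $n$ at most $\mu^{n/2}$ elements of $B(n)$ have a geodesic that stays in $D(\rho)$. We divide the other elements $a\in A\cap B(n)$ into two types.

Suppose that $\varphi(a)$ vanishes on $D(\rho+c)$. A geodesic for $a$ visits at least $\rho$ vertices $x\in D(\rho)$. For each of them, $(x\cdot a_0)a$ lies in $B(n+|a_0|)$, and the restriction of its image under $\varphi$ to $D(\rho+c)$ is $x\varphi(a_0)$. So this element determines $x$, and then $a$, up to $|D(c)|$ possibilities. The number of elements of this type is thus at most $|D(c)||B(|a_0|)||B(n)|/\rho$. We choose $\rho$ so that this is at most $\varepsilon|B(n)|/2$.

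Suppose that $\supp\varphi(a)$ meets $D(\rho+c)$. Let $\cC$ be the class of $a$, and let $a'\in\cC$ have length $|\cC|$. The support of $q\varphi(a')$ meets $D(\rho+c)$ for at most $C_\varepsilon|\cC|$ elements $q\in Q$, where $C_\varepsilon=|D(\rho+c)||D(c)|$. So $\cC$ contains at most $C_\varepsilon|\cC|/\sigma(\cC)$ elements of this type. By Lemma \ref{l:few}, at most $\mu^{n/2}$ of the classes involved are not good. Hence there are at most $C_\varepsilon\bigl(\sum_{\ell\leq n}\ell p_\ell+n\mu^{n/2}\bigr)$ elements of this type. The lemma follows, as $\beta(n)\geq1$.
\end{proof}

The main step is to bound $\xi_n$ in terms of elements whose images lie far from $1\in Q$.

\begin{prop} \label{p:cut}
There is a constant $C_1$ with the following property. For every $\rho\geq0$ there is an integer $M>\rho$ such that, with $T=\{q\in Q\mid\rho<|q|\leq4M\}$, we have
\[
\xi_n\leq\frac{C_1}M\sum_{k=1}^ne^{-k/M}\bigl(t\,\beta_T(n-k)+t^{-1}\beta(n-k)\bigr)
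\]
for all large $n$ and all $t\geq1$.
\end{prop}

We write $H$ for Shannon entropy. Besides the chain rule, we use Gibbs' inequality: if $P(\cdot\mid z')$ is a probability distribution for each $z'$, then $H(Z\mid Z')\leq\E[-\log P(Z\mid Z')]$.

\begin{proof}
Let $\Lambda=4/\theta$, and choose an integer $M>\rho$ with $M\geq4\Lambda^2|D(\rho)|$. Throughout, $n$ is large in terms of $M$, and \emph{the constants implied by $O(1)$ depend only on $\theta$}. We may assume that $p_n>0$. Put $b=\lceil n/M\rceil$ and $\kappa=n/b$, so that $M/2\leq\kappa\leq M$ and $2\leq b\leq\theta n/4$.

\smallskip
\emph{Step 1: a random loop cut into $b$ pieces.}
Let $\nu(g)$ be the number of geodesic words for $g$, and let $\nu(\cC)$ be the number of loops of $\cC$. For a loop $W$ of a good class $\cC$ of length $n$, put
\[
\pi(W)=\frac1{p_n\,\sigma(\cC)\,\nu(\cC)}.
\]
This is a probability distribution on such loops, invariant under cyclic shifts.

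For a time $u\in\{0,\ldots,n-1\}$, let $q_u$ be the vertex reached by $W$ after $u$ letters, and let $a_u$ be the element represented by the cyclic shift of $W$ starting there. Call $u$ \emph{light} if $q_u$ occurs at most $\Lambda$ times among $q_0,\ldots,q_{n-1}$, and
\begin{equation} \label{e:light}
\nu(a_u)\leq\Lambda\,\sigma(\cC)\,\nu(\cC)/n.
\end{equation}
The first condition fails for at most $n/\Lambda$ vertices. Since $\nu(\cC)$ is the sum of $\nu(a)$ over the $a\in\cC$ of length $n$, condition \eqref{e:light} fails for at most $n/(\Lambda\sigma(\cC))$ values of $a_u$. As $a_u$ is obtained from the element represented by $W$ by applying $q_u^{-1}$, each value corresponds to at most $\sigma(\cC)$ vertices. Since $\cC$ is good, the number $L=L(W)$ of light times therefore satisfies
\[
L\geq\theta n-2n/\Lambda=\theta n/2.
\]

Choose a random loop $W$ for which time $0$ is light, with probability $\pi(W)\,n/L(W)$. These probabilities sum to $1$ by shift invariance. Then choose a uniformly random set of $b-1$ further light times, and cut $W$ at them to get $W=X_1\cdots X_b$. The probability of an outcome $(X_1,\ldots,X_b)$ is
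\[
\pi(W)\,\frac nL\binom{L-1}{b-1}^{-1}.
\]
Hence the law of $(X_1,\ldots,X_b)$ is invariant under cyclic permutation of the pieces. In particular $\E|X_i|=\kappa$. Given $W$, a non-zero time is a cut with probability at most
\[
\frac{b-1}{L-1}\leq s:=\frac2{\theta\kappa},
\]
and two distinct non-zero times are both cuts with probability at most $s^2$. Writing $E_0=\E[-\log\pi(W)]$, we also have
\begin{equation} \label{e:HW}
H(W)\geq E_0-O(1).
\end{equation}

Let $V=X_2\cdots X_b$, and let $g$ and $h$ be the elements represented by $W$ and $V$. The word $V$ is geodesic, so $|h|=n-|X_1|$. Our aim is a lower bound for $H(h)$.

\smallskip
\emph{Step 2: the entropy of the word $V$.} We show that
\begin{equation} \label{e:HV}
H(V)\geq(1-1/b)E_0+\log\kappa-O(1).
\end{equation}
Choose $i\in\{1,\ldots,b\}$ uniformly and independently, and put
\[
X=X_i,\qquad V'=X_{i+1}\cdots X_bX_1\cdots X_{i-1},\qquad j=|X_1\cdots X_{i-1}|.
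\]
Then $V'$ has the same law as $V$, and the triples $(X,V',j)$ and $(W,j,|X|)$ determine each other.

Given $W$, each value of $(j,|X|)$ with $0<j<j+|X|<n$ has probability at most $s^2/b$. The other values occur exactly when $i\in\{1,b\}$, and each has probability at most $s/b$. Therefore
\[
H(j,|X|\mid W)\geq\log b+(2-2/b)\log(1/s)\geq\log n+\log\kappa-O(1),
\]
where we used that $(\log\kappa)/b\to0$ as $n\to\infty$.

For a word $U$, let $\pi[U]$ be the total $\pi$-mass of the loops beginning with $U$. The pair $(V',j)$ determines $|X|$ and the word $U=X_1\cdots X_{i-1}$. Moreover $X\mapsto\pi[UX]/\pi[U]$ is a probability distribution on the words of that length. By Gibbs' inequality,
\[
H(X\mid V',j)\leq\frac1b\sum_{i=1}^b\E\left[-\log\frac{\pi[X_1\cdots X_i]}{\pi[X_1\cdots X_{i-1}]}\right]=\frac{E_0}b.
\]
Finally,
\[
H(V')\geq H(W,j,|X|)-H(X\mid V',j)-H(j),
\]
and $H(j)\leq\log n$. Together with \eqref{e:HW}, these estimates give \eqref{e:HV}.

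\smallskip
\emph{Step 3: the number of geodesics for $h$.} We show that
\begin{equation} \label{e:nu}
\E\log\nu(h)\leq(1-1/b)\,\E\log\nu(g)+O(1).
\end{equation}
Let $\bfk=(|X_1|,\ldots,|X_b|)$. Let $g_i$ be the element represented by $X_i\cdots X_bX_1\cdots X_{i-1}$, and let $h_i=X_i^{-1}g_i$. The element $g_i$ is determined by $g$ and $X_1,\ldots,X_{i-1}$. The ratio $\nu(h_i)/\nu(g_i)$ is the proportion of geodesics for $g_i$ that begin with $X_i$, so these ratios define a probability distribution on the words of any given length. Each pair $(g_i,h_i)$ has the same law as $(g,h)$. By the chain rule and Gibbs' inequality,
\[
H(W\mid g,\bfk)\leq b\,\E\bigl[\log\nu(g)-\log\nu(h)\bigr].
\]
On the other hand, since $W$ determines $g$,
\[
H(W\mid g,\bfk)\geq\bigl(H(W)-H(g)\bigr)-\bigl(H(\bfk)-H(\bfk\mid W)\bigr).
\]
The number $\nu(g)\pi(W)$ depends only on $g$, and is the probability that a loop with law $\pi$ represents $g$. So $H(g)\leq E_0-\E\log\nu(g)$ by Gibbs' inequality. By \eqref{e:HW}, the first bracket is thus at least $\E\log\nu(g)-O(1)$. Since $L-b\geq\theta n/4$, the second bracket is at most
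\[
\E\left[\log\binom{n-1}{b-1}-\log\binom{L-1}{b-1}\right]\leq b\log(4/\theta).
\]
Comparing the two bounds and dividing by $b$ gives \eqref{e:nu}.

\smallskip
\emph{Step 4: the entropy of $h$.}
As $V$ is a geodesic for $h$, we have $H(h)\geq H(V)-\E\log\nu(h)$. By \eqref{e:HV} and \eqref{e:nu},
\[
H(h)\geq(1-1/b)\,\E\bigl[-\log(\nu(g)\pi(W))\bigr]+\log\kappa-O(1).
\]
Time $0$ is light, so $\nu(g)\pi(W)\leq\Lambda/(np_n)$ by \eqref{e:light}. Also $p_n\leq|B(n)|$, so $b^{-1}\log(np_n)\leq\kappa\log\mu+1$ for large $n$. Thus
\begin{equation} \label{e:Hh}
H(h)\geq\log(np_n)-\kappa\log\mu+\log\kappa-O(1).
\end{equation}

\smallskip
\emph{Step 5: the position of $\bar h$.}
We have $\bar h=q_{|X_1|}^{-1}$, and $|X_1|$ is a non-zero cut. At most $\Lambda|D(\rho)|$ light times $u$ have $q_u\in D(\rho)$. So $|\bar h|\leq\rho$ with probability at most $\Lambda|D(\rho)|s\leq1/4$, by the choice of $M$. By Markov's inequality, $|X_1|>4M$ with probability at most $1/4$. Hence $\bar h\in T$ with probability at least $1/2$.

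For $h'\in G$ of length $n-k$, where $1\leq k\leq n$, put $P(h')=e^{-k/M}\mu^kt^{\pm1}$, with the positive sign exactly when $\bar h'\in T$. Let $Z=\sum_{h'}P(h')$. Then $\E\log P(h)\geq\kappa\log\mu-1$. By Gibbs' inequality and \eqref{e:Hh},
\[
\log Z\geq H(h)+\E\log P(h)\geq\log(np_n)+\log M-O(1).
\]
Since $Z\leq\mu^n\sum_{k=1}^ne^{-k/M}\bigl(t\beta_T(n-k)+t^{-1}\beta(n-k)\bigr)$, the proposition follows.
\end{proof}

The constant $C_1$ does not depend on $\rho$, so we can apply the proposition to many disjoint sets $T$ at once.

\begin{proof}[Proof of Theorem \ref{t:A}]
Fix $J\in\N$. Put $M_0=0$, and for $1\leq i\leq J$ let $M_i$ and $T_i$ be given by Proposition \ref{p:cut} with $\rho=4M_{i-1}$. The sets $T_i$ are disjoint, so $\sum_i\beta_{T_i}\leq\beta$. Put $u_i(k)=M_i^{-1}e^{-k/M_i}$, and note that
\[
\sum_{k\geq1}u_i(k)\leq1,\qquad\sum_{k\geq1}u_i(k)\,e^{k/(2M_J)}\leq2.
\]
Taking $t=\sqrt J$ and averaging over $i$, we obtain, for all large $n$,
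\begin{equation} \label{e:avg}
\xi_n\leq\frac{C_1}J\sum_{i=1}^J\sum_{k=1}^nu_i(k)\left(\sqrt J\,\beta_{T_i}(n-k)+\frac{\beta(n-k)}{\sqrt J}\right).
\end{equation}

For $0<z<1$, let $S(z)=\sum_n\beta(n)z^n\geq(1-z)^{-1}$. Multiplying \eqref{e:avg} by $z^n$ and summing gives
\[
\sum_n\xi_nz^n\leq2C_1J^{-1/2}S(z)+O_J(1).
\]
As $J$ is arbitrary, $\sum_n\xi_nz^n=o(S(z))$ as $z\uparrow1$. Since $\sum_k\mu^{-k}<\infty$, Lemma \ref{l:root} now gives $\sum_n\beta_{\{1\}}(n)z^n=o(S(z))$. This says that $A$ is negligible on average.

Suppose now that we are in case (a) or (b). Applying Proposition \ref{p:radii} with $\eta=1/(2M_J)$ to each term of \eqref{e:avg} gives
\[
\xi_n\leq4C_0C_1J^{-1/2}\beta(n)+o(1).
\]
As $J$ is arbitrary and $\beta(n)\geq1$, we have $\xi_n=o(\beta(n))$. Applying Proposition \ref{p:radii} with $T=Q$ and $\eta=\frac12\log\mu$ gives $\sum_k\mu^{-k}\beta(n-k)=O(\beta(n))$. Hence $\sum_k\mu^{-k}\xi_{n-k}=o(\beta(n))$. By Lemma \ref{l:root}, $\limsup\gamma_n(A)\leq\varepsilon$ for every $\varepsilon>0$, as required.
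\end{proof}

\section{Degree of nilpotence} \label{s:dn}

In this section we prove Theorem \ref{t:dn}, so $G$ is $K\wr Q$ or $F/[R,R]$. We need a uniform bound on centralisers of elements outside $A$.

\begin{lem} \label{l:cent}
There is a constant $C$ such that $\gamma_n(C_G(g))\leq C/n$ for all $g\in G\setminus A$ and $n\geq1$.
\end{lem}

\begin{proof}
We first show that $a_0$ can be chosen so that $f=\varphi(a_0)$ has trivial stabiliser in $Q$. In $K\wr Q$, take $f$ supported at one point. In $F/[R,R]$, take a non-zero $f\in\varphi(A)$ whose stabiliser has least order, and suppose that $q\neq1$ fixes $f$. By a theorem of Auslander and Lyndon \cite{al}, $F/R$ acts faithfully on $R/[R,R]$ whenever $F$ is non-cyclic and $R\neq1$. So some $f'\in\varphi(A)$ is not fixed by $q$. For an integer $s>2\|f'\|$, any element fixing $sf+f'$ fixes both $f$ and $f'$. This contradicts the choice of $f$. We fix such an $a_0$, and enlarge $c$ so that $\supp f\subseteq D(c)$.

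By Lemma \ref{l:few}, it is enough to count the $h\in C_G(g)\cap B(n)$ with a geodesic visiting more than $\theta n$ vertices. For each such $h$ and each vertex $x$ of this geodesic, $(x\cdot a_0)h\in B(n+|a_0|)$. If $(x\cdot a_0)h=(x'\cdot a_0)h'$ for another such pair, then $(x'\cdot a_0)^{-1}(x\cdot a_0)$ commutes with $g$, and so
\[
(1-\bar g)xf=(1-\bar g)x'f.
\]
The left hand side is non-zero, as $x^{-1}\bar gx\neq1$. Any point of its support lies within distance $c$ of $x'$ or of $\bar gx'$. So, given $(h,x)$, there are at most $2|D(c)|$ possibilities for $x'$, and $x'$ determines $h'$. The number of such $h$ is therefore at most $2|D(c)||B(|a_0|)||B(n)|/(\theta n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dn}]
The lower bound holds because $A^{r+1}\subseteq\cN_r(G)$. For $r=1$, distinguishing whether or not $x_0\in A$ gives $\gamma_n(\cN_1(G))\leq\gamma_n(A)+C/n$ by Lemma \ref{l:cent}.

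Suppose that $Q$ is torsion-free. If $1\neq a\in A$, then $\varphi(a)\neq0$ has finite, hence trivial, stabiliser, and so $C_G(a)=A$. Thus $\gamma_n(C_G(g))\leq\gamma_n(A)+C/n$ for all $g\neq1$. We conclude as in \cite[Lemma 5.1]{val}. If $[x_0,\ldots,x_r]=1$, then either $x_0=1$, or for some $1\leq i\leq r$ the element $[x_0,\ldots,x_{i-1}]$ is non-trivial and commutes with $x_i$. Each of these $r+1$ events has probability at most $\gamma_n(A)+C/n$, which gives the upper bound. The remaining assertions follow from Theorem \ref{t:A}.
\end{proof}

\end{document}
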